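# A short proof of the monotonicity of the perimeter for graphical strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danielli, Garofalo and Nhieu proved that the perimeter ratio of a graphical strip in the Heisenberg group is non-decreasing on gauge balls centred on its axis. We prove this by a change of variables, which writes the ratio as a constant plus the integral of a fixed non-negative function over a growing set. The proof needs only $C^1$ regularity and gives the sharp lower bound at the same time.

## 1. Statement and previous work

Let $\mathbb H^1$ be $\mathbb R^3$ with the product
$$(x,y,t)(x',y',t')=\bigl(x+x',\ y+y',\ t+t'+\tfrac12(xy'-x'y)\bigr)$$
and the left-invariant fields
$$X_1=\partial_x-\tfrac y2\,\partial_t,\qquad X_2=\partial_y+\tfrac x2\,\partial_t,\qquad T=\partial_t .$$
Let $B(p,r)$ be the open ball of the gauge distance $d(p,q)=N(p^{-1}q)$, where
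$$N(x,y,t)=\bigl((x^2+y^2)^2+16t^2\bigr)^{1/4}.$$

The *horizontal perimeter* of a $C^1$ surface $S$ is the measure
$$d\sigma_H=\sqrt{\langle\nu,X_1\rangle^2+\langle\nu,X_2\rangle^2}\;d\sigma .$$
Here $\nu$ is the unit normal and $\sigma$ is the area, for the metric that makes $X_1,X_2,T$ orthonormal. The homogeneous dimension is $Q=4$, so the scale-invariant perimeter ratio is
$$\Theta_p(r)=\frac{\sigma_H(S\cap B(p,r))}{r^3}.$$

A *graphical strip* [1, 2] is, up to a left translation and a rotation about the $t$-axis, a surface
$$S=\{(x,y,t): x=yG(t),\ y\in\mathbb R,\ t\in I\},\qquad G\in C^1(I),\quad G'\ge0, \tag{1}$$
where $I$ is an open interval. It is *entire* if $I=\mathbb R$. The other normal form in [1], $y=-xG(t)$, becomes (1) under the rotation $(x,y)\mapsto(-y,x)$. These motions preserve $d$ and $\sigma_H$, so we work with (1), as [1] does.

Put
$$\omega=\operatorname{area}\{(s,t): s^4+16t^2<1\}=\int_0^1\sqrt{1-s^4}\,ds=\int_0^1(1-\tau^2)^{1/4}\,d\tau .$$

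**Theorem.** *Let $S$ be the $C^1$ graphical strip (1), and let $p_0=(0,0,t_0)\in S$. If $S$ is entire, then $\Theta_{p_0}$ is non-decreasing on $(0,\infty)$, and*
$$\sigma_H(S\cap B(p_0,r))\ge\omega r^3\qquad\text{for every } r>0 .$$
*For general $I$, both conclusions hold for as long as the ball does not reach the edge of the strip, that is, for all $r$ with $(t_0-r^2/4,\ t_0+r^2/4)\subset I$.*

For $C^2$ strips this is the main theorem of Danielli, Garofalo and Nhieu [1, Theorem 1.3 and Corollary 4.8]. The condition on $r$ for $I\ne\mathbb R$ is not printed there, but it is implicit, because their cut-off functions must have compact support in $S$. Section 4 shows that the statement is false without it.

**The known proof.** The only earlier proof I know is that of [1], which adapts the method of Michael and Simon [4]. It uses:

- the $H$-minimality of strips, from [2];
- a horizontal and a vertical integration by parts formula (Theorems 2.8 and 2.11);
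- a divergence identity for the generator of dilations (Proposition 3.5);
- a pointwise estimate for derivatives of the gauge along the strip (Lemma 4.6);
- a differential inequality for a smoothed perimeter, followed by a limit in the cut-off;
- a separate computation of the density at $r=0$ (Proposition 4.7).

**What is new.** The proof below uses none of these results, only the area element. That area element is known [1, 2], and the proof of [1, Proposition 4.7] already integrates it over the ball to find the density. There the variable $t$ is rescaled, which moves $r$ into the arguments of $G$ and $G'$ and hides the monotonicity.

Our observation is that one should rescale *only the horizontal variable*. The whole theorem then follows in fewer lines than that density computation alone, and $C^1$ suffices in place of $C^2$. We also obtain the equality case and the limit at infinity.

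Section 2 is the complete proof. Sections 3 and 4 are complements and are not used in it.

## 2. Proof of the theorem

After a vertical translation we may assume $t_0=0$.

**The area element.** Let $\phi=x-yG(t)$. On $S$, where $x=yG$, we have
$$X_1\phi=1+\tfrac12y^2G',\qquad X_2\phi=-G-\tfrac12xyG'=-G\,\bigl(1+\tfrac12y^2G'\bigr).$$
The unit normal is $\nu=\nabla\phi/|\nabla\phi|$. Also $d\sigma=|\nabla\phi|\,dy\,dt$, because the Riemannian volume form is $dx\wedge dy\wedge dt=d\phi\wedge dy\wedge dt$. Hence
$$d\sigma_H=\bigl(1+\tfrac12y^2G'\bigr)\sqrt{1+G^2}\;dy\,dt. \tag{2}$$
Replace $y$ by the signed distance to the axis, $s=y\sqrt{1+G(t)^2}$, and put $k=G'/(1+G^2)\ge0$. In the coordinates $(s,t)\in\mathbb R\times I$,
$$x^2+y^2=s^2,\qquad d\sigma_H=\bigl(1+\tfrac12s^2k(t)\bigr)\,ds\,dt. \tag{3}$$

**The ratio.** For the radii in the theorem, $S\cap B(p_0,r)$ is therefore the region
$$D_r=\{(s,t):s^4+16t^2<r^4\},$$
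whose area is $\omega r^3$. Integrate (3) over $D_r$ and substitute $s=ru$ in the second term, leaving $t$ unchanged:
$$\boxed{\ \frac{\sigma_H(S\cap B(p_0,r))}{r^3}=\omega+\frac12\iint_{\{u^4+16t^2/r^4<1\}}u^2\,k(t)\,du\,dt.\ } \tag{4}$$
The integrand is non-negative and does not depend on $r$, and the domain grows with $r$. So the ratio is non-decreasing and at least $\omega$. $\qquad\blacksquare$

## 3. By-products

Put $h_r(t)=\max\{0,\ 1-16(t-t_0)^2/r^4\}$. At height $t\in I$, the ball cuts out the segment $|s|<r\,h_r(t)^{1/4}$. Integrating (3) in $s$ gives, for every interval $I$ and every $r>0$,
$$\Theta_{p_0}(r)=\frac2{r^2}\int_I h_r^{1/4}\,dt+\frac13\int_I k\,h_r^{3/4}\,dt. \tag{5}$$
For the radii in the theorem, the first term equals $\omega$. Since $k=(\arctan G)'$, the number
$$K=\int_I k\,dt$$
lies in $[0,\pi]$. It is the total angle through which the horizontal lines of $S$ turn.

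**Corollary.** *Let $S$ be entire and $p_0=(0,0,t_0)$.*

1. *As $r\to0$, $\Theta_{p_0}(r)\to\omega$. So the constant $\omega$ is sharp for every such strip.*
2. *As $r\to\infty$, $\Theta_{p_0}(r)\to\omega+K/3$. In particular $\Theta_{p_0}\le\omega+\pi/3$.*
3. *For $0<r_1<r_2$, we have $\Theta_{p_0}(r_1)=\Theta_{p_0}(r_2)$ if and only if $G$ is constant on $\{|t-t_0|<r_2^2/4\}$.*

*Proof.* We have $0\le h_r\le1$. For $t\ne t_0$, $h_r(t)$ tends to $0$ as $r\to0$ and to $1$ as $r\to\infty$. Dominated convergence in the second term of (5) gives parts 1 and 2.

For part 3, note that $h_{r_2}>h_{r_1}$ when $0<|t-t_0|<r_2^2/4$, and $h_{r_2}=h_{r_1}$ elsewhere. So equality holds exactly when the continuous function $k\ge0$ vanishes on $\{|t-t_0|<r_2^2/4\}$. $\blacksquare$

It is remarked in [1], after Proposition 4.7, that the limit at infinity "may or may not be finite". By part 2 it is always finite.

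**Other balls.** Replace the unit gauge ball by any bounded open set of the form $\{|t|<f(\sqrt{x^2+y^2})\}$, such as a cylinder, and dilate it by $(x,y,t)\mapsto(rx,ry,r^2t)$. For entire strips the proof is unchanged. The constant $\omega$ becomes the area of $\{|t|<f(|s|)\}$. The domain in (4) becomes $\{|t|<r^2f(|u|)\}$, which again grows with $r$.

## 4. The hypotheses cannot be dropped

The wording of [1, Theorem 1.3] could be read more broadly than its proof allows, in two ways. One could allow balls that pass the edge of a non-entire strip. One could also left-translate the strip first, so that $(0,0,t_0)$ no longer lies on its axis. We show that monotonicity is false under either reading, and we determine exactly when a cubic lower bound survives.

**Proposition.** *Let $S$ be as in (1).*

(a) *If $I$ is bounded, then for every $G$ and every $p_0=(0,0,t_0)\in S$, the ratio $\Theta_{p_0}$ fails to be non-decreasing on $(0,\infty)$.*

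(b) *If $S=\{x=yt\}$ and $p=(0,a,0)$ with $a^2>8$, then $\Theta_p$ fails to be non-decreasing on every interval $(0,\varepsilon)$.*

(c) *For any $p\in S$, on or off the axis, $\inf_{r>0}\Theta_p(r)>0$ if and only if $I$ is unbounded or $G$ is non-constant.*

*Proof of (a).* As $r\to\infty$, $h_r=1-O(r^{-4})$ uniformly on $I$. By (5),
$$\Theta_{p_0}(r)=\frac K3+\frac{2|I|}{r^2}+O(r^{-4}). \tag{6}$$
So for large $r$ the ratio is strictly larger than its limit at infinity.

*Proof of (b).* Small-ball expansions for general smooth surfaces are due to Chousionis, Magnani and Tyson [3]. We compute the case we need directly.

Write $y=a+v$ and $m=2+a^2$. For $q=(yt,y,t)\in S$ we have $p^{-1}q=\bigl(yt,\ v,\ \tfrac12t(m+av)\bigr)$. Therefore
$$d(p,q)^4=v^4+A(v)\,t^2+y^4t^4,\qquad A(v)=4(m+av)^2+2v^2y^2 .$$
Since $A(0)>0$, for small $r$ the set $S\cap B(p,r)$ is given by
$$|v|<r,\qquad |t|<\bigl(1+O(r^4)\bigr)\sqrt{(r^4-v^4)/A(v)},$$
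with the error uniform in $v$. On this set, (2) reads $d\sigma_H=\tfrac12(2+y^2)(1+O(r^4))\,dv\,dt$. Integrating in $t$ and putting $v=ru$ gives
$$\Theta_p(r)=\int_{-1}^1\sqrt{1-u^4}\,F(ru)\,du+O(r^4),\qquad F(v)=\frac{m+2av+v^2}{\sqrt{A(v)}} .$$
Taylor expansion gives
$$2F(v)=\Bigl(1+\frac{av+v^2}{m+av}\Bigr)\Bigl(1-\frac{a^2v^2}{4m^2}+O(v^3)\Bigr)=1+\frac am\,v+\frac{8-a^2}{4m^2}\,v^2+O(v^3).$$
The linear term integrates to zero, so
$$\Theta_p(r)=\omega+\frac{8-a^2}{4m^2}\,r^2\int_0^1u^2\sqrt{1-u^4}\,du+O(r^3).$$
If $a^2>8$, then $\Theta_p(r)<\omega=\Theta_p(0^+)$ for all small $r>0$.

*Proof of (c).* Write $p=(y_0G(t_0),y_0,t_0)$. For $q=(yG(t),y,t)$,
$$p^{-1}q=\Bigl(yG(t)-y_0G(t_0),\ \ y-y_0,\ \ t-t_0+\tfrac12yy_0\bigl(G(t)-G(t_0)\bigr)\Bigr).$$
Since $G$ is Lipschitz near $t_0$, there is $c>0$ such that, for all $r\le1$, the rectangle $|y-y_0|<cr$, $|t-t_0|<cr^2$ parametrizes a subset of $S\cap B(p,r)$. By (2), $d\sigma_H\ge dy\,dt$. Thus $\Theta_p\ge4c^2$ on $(0,1]$, and hence $\Theta_p\ge4c^2/M^3$ on $(0,M]$ for each $M\ge1$.

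It remains to decide when $\liminf_{r\to\infty}\Theta_p(r)>0$. Let $p_0=(0,0,t_0)$ and $\delta=d(p,p_0)$. For $r>\delta$,
$$B(p_0,r-\delta)\subset B(p,r)\subset B(p_0,r+\delta),$$
so $\Theta_p$ and $\Theta_{p_0}$ have the same lower limit at infinity.

If $I$ is unbounded, it contains a half-line starting at $t_0$, and the first term of (5) is at least $\omega/2$. If $I$ is bounded, the limit is $K/3$ by (6), which is positive exactly when $G$ is non-constant. $\blacksquare$
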